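\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lexe}{\stackrel{\cdot}{\leq}}
\newcommand{\gexe}{\stackrel{\cdot}{\geq}}

\begin{document}
\title{A Short Proof of the Expurgated Bounds\\ for the Asymmetric Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short derivation of the expurgated error exponents of Averbuch, Weinberger and Merhav for the asymmetric broadcast channel, under maximum likelihood (ML) decoding and under the generalized likelihood decoder (GLD). Each codeword receives a single weight, and the heavy codewords are discarded. The resulting code serves both users. For the GLD, the only probabilistic tools are Markov's inequality and a Chernoff bound, each used once.
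We also correct the statement of the GLD theorem. Its two exponents are attained simultaneously, for all continuous metrics, if the weak decoder keeps the discarded satellites in its sums. This proviso is unnecessary when the weak user employs the likelihood metric or the mutual information metric. A counterexample shows that it cannot be dropped in general.
\end{abstract}

\section{Introduction}

In the asymmetric broadcast channel (ABC) of K\"orner and Marton \cite{KM77}, a \emph{strong user} decodes a common message and a private message, and a \emph{weak user} decodes only the former. Error exponents of hierarchical codes for this channel were studied by K\"orner and Sgarro \cite{KS80}, by Kaspi and Merhav \cite{KM11}, and by Averbuch and Merhav \cite{AM17}. Expurgated exponents were then obtained by Averbuch, Weinberger and Merhav \cite{AWM}. Their Theorems 1 and 2 treat ML decoding by two different expurgation procedures. Their central result, Theorem 3, treats the GLD by a third one.

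The proof of that result occupies Section 7 and Appendices C and D of \cite{AWM}. It bounds moments of order $1/\rho$ of type class enumerators that are nested two and three levels deep, optimizes auxiliary exponents through a case analysis, and lets $\rho\to\infty$. It also requires two concentration estimates for the denominator of the decoder, one of them across both layers of the code. The method extends Merhav's single--user analysis \cite{M17}, which was repaired for affine metrics in \cite{M17c}, and for all continuous metrics by Tamir and Merhav \cite[Proposition 1]{TM20}.

Our proof rests on two observations. First, all the required distance properties of a codeword are controlled by one number, whose mean is subexponential. This replaces the moment calculations. Second, whenever the nominal score of the competing messages dominates the denominator, the channel output is already rare enough to be counted as an error. This follows by substituting one distribution into the formula of the exponent. It removes the two--layer concentration estimate, and for the strong user it removes concentration altogether.

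Several ingredients are borrowed. Weights of this kind come from the proof of the packing lemma of Csisz\'ar and K\"orner \cite[Chap.\ 10]{CK11}, and the use of one well--packed code for many decoders goes back to \cite{CK81}. A related packing argument proves Theorem 1 of \cite{AWM}. Discarding the worse half of a code is due to Gallager \cite{GAL68}. Our lower bound on the score of the true cloud follows the idea of \cite{M17} and \cite[Appendix C]{AWM}, and Section 5.3 condenses a computation from \cite[Section 6]{AWM}.

One qualification is needed. Deleting satellites lowers the score of their own cloud, and so it may harm the weak user. The final step of the proof in \cite[Section 7.3]{AWM} does not account for this; a similar single--user issue is described in \cite{M17c}. We show that Theorem 3 of \cite{AWM} is false for some continuous metrics if both decoders must sum over the transmitted codebook only. We prove it in that literal form for the two weak--user metrics to which \cite{AWM} applies it. For all other metrics we prove it, with unchanged exponents, when the weak decoder retains the deleted satellites.

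Section 2 collects notation and standard facts, and Section 3 describes the model. The results are stated and discussed in Section 4 and proved in Sections 5--7. The proof of the GLD theorem consists of Sections 5.1 and 6 alone.

\section{Notation Conventions and Preliminaries}

\subsection{Notation Conventions}

Alphabets are finite, logarithms are natural, and $[a]_+=\max\{a,0\}$. Bold letters are vectors of length $n$. We write $\hat P_{\bu\bx}$ for a joint type, $\hat I$ for empirical mutual information, and $H_Q$, $I_Q$ for information measures under $Q$. For the channel $W$ under discussion,
\[
D(Q_{UXY})=\E_Q\log\frac{Q(Y|U,X)}{W(Y|X)} .
\]
The relation $a\lexe b$ means $a\le e^{o(n)}b$, uniformly in all messages, vectors and types, and $a\doteq b$ means that it holds in both directions. A bound with an infinite exponent means that the bound holds with every finite exponent.

\subsection{Preliminaries}

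We use the following standard facts. The first two belong to the method of types \cite[Chap.\ 2]{CK11}.

\begin{itemize}
\item There are polynomially many joint types, and a conditional type class of $A$ given $B$ has size $\doteq e^{nH_Q(A|B)}$. Hence, if $\boldsymbol b,\boldsymbol c$ are fixed and $\boldsymbol A$ is uniform on a conditional type class given $\boldsymbol b$, then every attainable joint type $Q$ satisfies
\begin{equation}\label{type}
\Pr\{\hat P_{\boldsymbol{Abc}}=Q\}\doteq e^{-nI_Q(A;C|B)} .
\end{equation}
\item If $\hat P_{\bu\bx\by}=Q$, then $W(\by|\bx)=e^{-n[D(Q)+H_Q(Y|UX)]}$. Hence, for fixed $\bu,\bx,\bu',\bx'$,
\begin{equation}\label{chan}
\sum_{\by:\ \hat P_{\bu\bx\bu'\bx'\by}=Q}W(\by|\bx)\lexe e^{-n[D(Q_{UXY})+I_Q(U'X';Y|UX)]} .
\end{equation}
\item A binomial variable with mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$ (Chernoff bound).
\item If a matrix has integer row and column sums, then its entries can be rounded up or down to integers without changing these sums (integrality of network flows \cite{FF62}).
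\end{itemize}

\section{Definitions and Problem Formulation}

The strong and weak users observe the outputs of memoryless channels $W_1(y|x)$ and $W_2(z|x)$, respectively. Fix a distribution $P_{UX}$ and rates $R_y,R_z$, and put
\[
R=R_y+R_z,\qquad M_y=\lceil e^{nR_y}\rceil,\qquad M_z=\lceil e^{nR_z}\rceil .
\]
As in \cite{AWM}, only blocklengths for which $P_{UX}$ is a type are relevant. A hierarchical constant composition (HCC) code consists of cloud centers $\bu_m$, each with the same number of satellites $\bx_{mi}$, such that $\hat P_{\bu_m\bx_{mi}}=P_{UX}$. It has the rate pair $(R_y,R_z)$ if there are $\doteq M_z$ clouds of size $\doteq M_y$.

Under ML decoding, the strong user maximizes $W_1(\by|\bx_{mi})$ over $(m,i)$, and the weak user maximizes $\sum_iW_2(\bz|\bx_{mi})$ over $m$. The GLD with a continuous real--valued metric $g$ draws $(m,i)$ with probability
\begin{equation}\label{gld}
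\frac{\exp\{ng(\hat P_{\bu_m\bx_{mi}\by})\}}{\sum_{m',j}\exp\{ng(\hat P_{\bu_{m'}\bx_{m'j}\by})\}} .
\end{equation}
The strong user applies this rule with a metric $g_1$. The weak user applies it to $\bz$ with a metric $g_2$ and reports only $m$. In \cite{AWM} the two metrics are the same functional, but we do not require this.

Let $P_{{\rm e}|mi}(\calC)$ be the strong user's error probability when $\bx_{mi}$ is sent. Let $P_{{\rm e}|m}(\calC)$ be the weak user's error probability, averaged over the satellites of cloud $m$. If $\calC^+\supset\calC$ has the same centers, then $P_{{\rm e}|m}(\calC;\calC^+)$ denotes the latter quantity when the transmitter uses $\calC$ and the weak user runs the GLD of $\calC^+$.

\section{Main Results}

Definitions are written for a generic channel $W$ with output $Y$ and a generic metric $g$. They are to be read with $(W_1,g_1,Y)$ for the strong user and with $(W_2,g_2,Z)$ for the weak user. Throughout, the marginals of $(U,X)$ and of $(U',X')$ are constrained to equal $P_{UX}$. For $\delta\ge0$, define three sets of distributions $Q_{UXU'X'}$:
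\begin{align*}
\calP_1(\delta)&=\{U'=U,\ \ I_Q(X;X'|U)\le R_y+\delta\},\\
\calP_2(\delta)&=\{I_Q(UX;U')\le R_z+\delta,\ \ I_Q(UX;U'X')\le R+\delta\},\\
\calP_3(\delta)&=\{I_Q(U;U')\le R_z+\delta,\ \ I_Q(UX;U'X')\le R+R_y+\delta\}.
\end{align*}
Note that $\calP_2(\delta)\subseteq\calP_3(\delta)$. Let
\[
J_1(Q)=I_Q(X;X'|U)-R_y,\qquad J_2(Q)=J_3(Q)=I_Q(UX;U'X')-R,
\]
and for any function $d(Q)\in[0,\infty]$, let
\begin{equation}\label{L}
L_k(d,\delta)=\inf_{Q\in\calP_k(\delta)}[J_k(Q)+d(Q)],\qquad k=1,2,3 .
\end{equation}

We begin with ML decoding. For $t\in[0,1]$, with $\bar t=1-t$ and $0^0=0$, define
\begin{align*}
d_t(Q)&=-\E_Q\log\sum_yW^{\bar t}(y|X)W^t(y|X'),\\
\Delta_t(Q)&=\bar t\,\big\{D(Q_{UXZ})+I_Q(Z;U'|U)+[I_Q(X';Z|U')-R_y]_+\big\}\\
&\quad+t\,\big\{D(Q_{U'X'Z})+I_Q(Z;U|U')+[I_Q(X;Z|U)-R_y]_+\big\},\\
\hat E(t)&=\inf_{Q:\ I_Q(U;U')\le R_z}[I_Q(U;U')-R_z+\Delta_t(Q)],
\end{align*}
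where the last infimum is over those $Q_{UXU'X'Z}$ for which both divergences are finite. Set
\[
E_{\rm su}^{\rm ML}=\sup_t\min\{L_1(d_t,0),L_2(d_t,0)\},\qquad
E_{\rm wu}^{\rm ML}=\sup_t\max\{L_2(d_t,0),\hat E(t)\}.
\]

\noindent\textbf{Theorem 1.} \emph{For all $R_y,R_z\ge0$, some sequence of HCC codes $\calC$ with these rates satisfies, under ML decoding,}
\[
\max_{m,i}P_{{\rm e}|mi}(\calC)\lexe e^{-nE_{\rm su}^{\rm ML}},\qquad
\max_mP_{{\rm e}|m}(\calC)\lexe e^{-nE_{\rm wu}^{\rm ML}} .
\]

This contains Theorems 1 and 2 of \cite{AWM}. Indeed, $\sup_t\hat E(t)$ is the exponent $E_{\rm wu}^{\rm ML2}$ of that paper. Its other three ML exponents result from enlarging the set $\calP_2(0)$ in $L_2$.

For the GLD, define
\begin{align*}
\phi(Q_{UY})&=\max_{Q_{X|UY}:\ I_Q(X;Y|U)\le R_y}[g(Q)-I_Q(X;Y|U)]+R_y,\\
\psi(Q_Y)&=\max_{Q_{UX|Y}:\ I_Q(U;Y)\le R_z,\ I_Q(UX;Y)\le R}[g(Q)-I_Q(UX;Y)]+R,\\
\theta(Q_{UXY})&=\max\{g(Q_{UXY}),\phi(Q_{UY}),\psi(Q_Y)\},
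\end{align*}
and
\begin{equation}\label{Omega}
\Omega(Q_{UXU'X'})=\inf_{Q_{Y|UXU'X'}}\Big\{D(Q_{UXY})+I_Q(U'X';Y|UX)+[\theta(Q_{UXY})-g(Q_{U'X'Y})]_+\Big\}.
\end{equation}
Let $E_k$ be defined like $L_k(\Omega,0)$, but with strict inequalities in $\calP_k(0)$, and set
\[
E_{\rm su}^{\rm GLD}=\min\{E_1,E_2\},\qquad E_{\rm wu}^{\rm GLD}=E_3 .
\]
These are the exponents of \cite[Theorem 3]{AWM}. There, $\Omega$ is called $\Upsilon$ when $U'=U$, and the marginal constraint in $\phi$ and $\psi$ is implicit. Both rates must be positive for the strict constraints to be feasible.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $R_y,R_z>0$. There are sequences of HCC codes $\calC\subset\calC^+$, with the same $M_z$ centers and with clouds of sizes $M_y$ and $2M_y$, such that the following hold for all $W_1,W_2$ and all continuous metrics $g_1,g_2$.}
\begin{enumerate}
\item[(a)] $\max_{m,i}P_{{\rm e}|mi}(\calC)\lexe\exp\{-nE_{\rm su}^{\rm GLD}\}$.
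\item[(b)] $\max_mP_{{\rm e}|m}(\calC;\calC^+)\le2\max_mP_{{\rm e}|m}(\calC^+)\lexe\exp\{-nE_{\rm wu}^{\rm GLD}\}$.
\item[(c)] \emph{If $g_2(Q)=\E_Q\log W_2(Z|X)$ or $g_2(Q)=I_Q(UX;Z)$, then also}
\[
\max_mP_{{\rm e}|m}(\calC)\lexe\exp\{-nE_{\rm wu}^{\rm GLD}\}.
\]
\end{enumerate}

\noindent\textbf{Theorem 3.} \emph{There are channels, a distribution $P_{UX}$, positive rates and a continuous metric $g_1=g_2$ with $E_{\rm su}^{\rm GLD}>0$ and $E_{\rm wu}^{\rm GLD}\ge9.6$, such that every HCC code with at least two clouds satisfies}
\[
\max_{m,i}P_{{\rm e}|mi}(\calC)\ge\tfrac12\qquad\text{or}\qquad\max_mP_{{\rm e}|m}(\calC)\ge2^{-n-1}.
\]

\noindent\textbf{Discussion}

$\bullet$ By (a) and (b), each of the two inequalities of \cite[Theorem 3]{AWM} is achievable as written, for every metric. Moreover, one transmitted code $\calC$ achieves both exponents at once, the weak decoder being the GLD of $\calC^+$.

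$\bullet$ Parts (a) and (c) give the literal statement of that theorem for an arbitrary strong--user metric and for the two weak--user metrics used in \cite[Appendices A and B]{AWM}. The comparisons made there with the ML and random coding exponents rest on these two metrics.

$\bullet$ Since $\log2<9.6$, Theorem 3 shows that no choice of code gives the literal statement for all metrics. We do not determine all the weak--user metrics for which it is true.

\section{Proof of Theorem 1}

Part 1 constructs the code, which is used for the GLD as well. Parts 2 and 3 derive the ML bounds.

\subsection{Part 1}

Let $Q_{mi}^{m'j}$ be the joint type of $(\bu_m,\bx_{mi},\bu_{m'},\bx_{m'j})$. For a type $Q_{UXZ}$ with $Q_{UZ}=\hat P_{\bu_m\bz}$, let $N_{m,\bz}(Q)$ count the satellites of cloud $m$ with $\hat P_{\bu_m\bx_{mi}\bz}=Q$. If $2M_y$ satellites are drawn independently and uniformly from the conditional type class of $P_{X|U}$ given $\bu_m$, then this count is binomial. By (\ref{type}), its mean is
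\begin{equation}\label{mu}
\mu(Q)\doteq e^{n[R_y-I_Q(X;Z|U)]} .
\end{equation}

\noindent\textbf{Lemma 1.} \emph{Let $R_y,R_z\ge0$. For large $n$ there are codes $\calC\subset\calC^+$, of the sizes given in Theorem 2, and numbers $\delta_n\to0$, such that for every function $d\ge0$,}
\begin{align}
\sum_{j\ne i}e^{-nd(Q_{mi}^{mj})}&\le e^{n\delta_n-nL_1(d,\delta_n)}&&\text{for all $(m,i)$ in $\calC$},\label{s1}\\
\sum_{m'\ne m}\sum_je^{-nd(Q_{mi}^{m'j})}&\le e^{n\delta_n-nL_2(d,\delta_n)}&&\text{for all $(m,i)$ in $\calC$},\label{s2}\\
\frac1{M_y}\sum_i\sum_{m'\ne m}\sum_je^{-nd(Q_{mi}^{m'j})}&\le e^{n\delta_n-nL_3(d,\delta_n)}&&\text{for all $m$},\label{s3}
\end{align}
\emph{where all sums range over $\calC^+$. Furthermore, in $\calC^+$,}
\begin{equation}\label{cover}
N_{m,\bz}(Q)\ge\mu(Q)/2\quad\text{whenever }Q_{UZ}=\hat P_{\bu_m\bz}\text{ and }\mu(Q)\ge n^2 .
\end{equation}

\noindent\emph{Proof.} Draw $2M_z$ centers independently and uniformly from the type class of $P_U$, and draw $2M_y$ satellites around each of them as above. Give the word $(m,i)$ the weight
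\begin{equation}\label{weight}
w_{mi}=\sum_{j\ne i}e^{nJ_1(Q_{mi}^{mj})}+\sum_{m'\ne m}\sum_je^{nJ_2(Q_{mi}^{m'j})}+\sum_{m'\ne m}e^{n[\hat I(\bu_m\bx_{mi};\bu_{m'})-R_z]} .
\end{equation}
Each of the three sums has at most $16e^{nr}$ terms of the form $e^{n(\hat I-r)}$, where $r=R_y$, $R$ and $R_z$, respectively. Summing (\ref{type}) over types gives $\E e^{n\hat I}\doteq1$ for each term. Thus $K=\E w_{mi}\doteq1$.

By Markov's inequality, the average of all weights is at most $2K$ with probability at least $1/2$. Property (\ref{cover}) consists of exponentially many conditions, each failing with probability at most $e^{-n^2/8}$. So we may fix a draw with both properties.

Let $\calC^+$ consist of the $M_z$ clouds of smallest average weight. Each of these averages is at most $4K$. Let $\calC$ consist of the $M_y$ lightest words of each such cloud. Their weights are at most $8K$. With $e^{n\delta_n}=16K$, we obtain
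\begin{equation}\label{light}
w_{mi}\le e^{n\delta_n}\ \text{ in }\calC,\qquad\sum_iw_{mi}\le e^{n(R_y+\delta_n)}\ \text{ in every cloud of }\calC^+ .
\end{equation}

No term of (\ref{weight}) exceeds $w_{mi}$. Hence, for $(m,i)$ in $\calC$, the types in (\ref{s1}) lie in $\calP_1(\delta_n)$ and those in (\ref{s2}) lie in $\calP_2(\delta_n)$. Every cloud contains a word of $\calC$, so
\begin{equation}\label{centers}
\hat I(\bu_m;\bu_{m'})\le R_z+\delta_n\qquad(m\ne m').
\end{equation}
Together with the second bound in (\ref{light}), this places the types in (\ref{s3}) in $\calP_3(\delta_n)$. On $\calP_k(\delta_n)$ we have $e^{-nd}\le e^{nJ_k}e^{-nL_k(d,\delta_n)}$ by (\ref{L}). Summing this inequality and using (\ref{light}) gives (\ref{s1})--(\ref{s3}). \hfill$\square$

\subsection{Part 2}

The strong ML decoder errs only if some competitor is at least as likely as the transmitted word. Therefore
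\[
P_{{\rm e}|mi}(\calC)\le\sum_{(m',j)\ne(m,i)}\sum_{\by}W_1^{\bar t}(\by|\bx_{mi})W_1^t(\by|\bx_{m'j})=\sum_{(m',j)\ne(m,i)}e^{-nd_t(Q_{mi}^{m'j})} .
\]
For the weak user, put $A_m(\bz)=M_y^{-1}\sum_iW_2(\bz|\bx_{mi})$ and $G_{mm'}=\sum_{\bz}A_m^{\bar t}(\bz)A_{m'}^t(\bz)$. The same reasoning, and the inequality $(\sum a_i)^s\le\sum a_i^s$ for $s\in[0,1]$, give
\begin{equation}\label{mlweak}
P_{{\rm e}|m}(\calC)\le\sum_{m'\ne m}G_{mm'}\le\frac1{M_y}\sum_i\sum_{m'\ne m}\sum_je^{-nd_t(Q_{mi}^{m'j})},
\end{equation}
with sums over $\calC$. Now apply (\ref{s1}) and (\ref{s2}). Since $d_t$ is lower semicontinuous and the compact sets $\calP_k(\delta)$ decrease to $\calP_k(0)$, we have $L_k(d_t,\delta_n)\to L_k(d_t,0)$. This proves all the bounds except the one involving $\hat E$.

\subsection{Part 3}

Fix $t$ that maximizes $\hat E$. It exists because an infimum of affine functions is upper semicontinuous. Evaluate $A_m$ and $G_{mm'}$ in the original random draw, which only increases them, and let $\bar G_{mm'}=\E[G_{mm'}|\bu_m,\bu_{m'}]$.

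A nonnegative integer variable satisfies $\E N^s\le\min\{(\E N)^s,\E N\}$ for $s\in[0,1]$. Splitting $A_m(\bz)$ by types and using (\ref{mu}), we get
\[
\E[A_m^s(\bz)|\bu_m]\lexe\max_Q\exp\Big\{-ns[D(Q)+H_Q(Z|U)]-n(1-s)[I_Q(X;Z|U)-R_y]_+\Big\},
\]
where $Q_{UZ}=\hat P_{\bu_m\bz}$ and $D(Q)<\infty$. Distinct clouds are independent, so we may multiply the bounds for $s=\bar t$ and $s=t$. Each conditional type class given $(\bu_m,\bu_{m'})$ contains $\doteq e^{nH_Q(Z|UU')}$ outputs, and summing over $\bz$ yields
\[
\bar G_{mm'}\lexe\max_{Q:\ Q_{UU'}=\hat P_{\bu_m\bu_{m'}}}e^{-n\Delta_t(Q)} .
\]
In the proof of Lemma 1, add to each $w_{mi}$ the quantity
\[
v_m=\sum_{m'\ne m}e^{n[\hat I(\bu_m;\bu_{m'})-R_z]}\,G_{mm'}/\bar G_{mm'}\qquad(0/0=0).
\]
Since $\E v_m\lexe1$, that proof is unchanged, and now $v_m\le e^{n\delta_n}$ for every retained cloud. Hence
\[
P_{{\rm e}|m}(\calC)\le v_m\max_{m'\ne m}\bar G_{mm'}e^{-n[\hat I(\bu_m;\bu_{m'})-R_z]}\lexe e^{-n\hat E(t)},
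\]
by (\ref{mlweak}), (\ref{centers}) and the compactness argument of Part 2. \hfill$\square$

\section{Proof of Theorem 2}

We use the codes of Lemma 1 and two single--letter facts.

\medskip
\noindent\textbf{Lemma 2.} \emph{For any channel and any continuous metric:}
\begin{enumerate}
\item[(i)] $\lim_{\delta\to0}L_k(\Omega,\delta)=L_k(\Omega,0)=E_k$ \emph{for $k=1,2,3$.}
\item[(ii)] \emph{If $\theta(Q_{UXY})=\psi(Q_Y)$, then $D(Q_{UXY})\ge E_2\ge E_3$. If $\theta(Q_{UXY})=\phi(Q_{UY})$, then $D(Q_{UXY})\ge E_1$.}
\end{enumerate}

\noindent\emph{Proof.} (i) Clearly $L_k(\Omega,\delta)\le L_k(\Omega,0)\le E_k$. Conversely, take any $Q_{UXU'X'Y}$ that extends a member of $\calP_k(\delta)$. With probability $\sqrt\delta$, redraw $(U',X')$ independently from $P_{UX}$. (For $k=1$, redraw only $X'$, from $P_{X|U}$.) By convexity, each constrained mutual information is now at most $1-\sqrt\delta$ times its old value. As the rates are positive, the strict constraints hold once $\delta$ is small. The marginal $Q_{UXY}$ is unchanged, and so are $D$ and $\theta$. The other terms of $J_k$ and of (\ref{Omega}) are uniformly continuous. Hence $E_k\le L_k(\Omega,\delta)+o(1)$ as $\delta\to0$.

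(ii) Suppose that $\theta=\psi$. Generate $(U',X')$ from $Y$ alone, using the conditional distribution that attains $\psi(Q_Y)$. By data processing,
\[
I_Q(UX;U')\le I_Q(Y;U')\le R_z,\qquad I_Q(UX;U'X')\le I_Q(Y;U'X')\le R,
\]
so $Q_{UXU'X'}\in\calP_2(0)$. The Markov property and the choice of $(U',X')$ give
\[
J_2(Q)+I_Q(U'X';Y|UX)=I_Q(U'X';Y)-R,\qquad[\theta-g(Q_{U'X'Y})]_+=R-I_Q(U'X';Y).
\]
These two quantities cancel, so $E_2=L_2(\Omega,0)\le D(Q_{UXY})$. Also $E_3\le E_2$, because $\calP_2(0)\subseteq\calP_3(0)$.

If $\theta=\phi$, put $U'=U$ and generate $X'$ from $(U,Y)$ using the maximizer of $\phi(Q_{UY})$. Then $I_Q(X;X'|U)\le I_Q(Y;X'|U)\le R_y$. The two corresponding quantities are $\pm[I_Q(X';Y|U)-R_y]$, and they cancel again. \hfill$\square$

\medskip
Finally, summing (\ref{chan}) over types shows that, for any two words,
\begin{equation}\label{pair}
\sum_{\by}W(\by|\bx_{mi})\min\left\{1,\frac{\exp\{ng(\hat P_{\bu_{m'}\bx_{m'j}\by})\}}{\exp\{n\theta(\hat P_{\bu_m\bx_{mi}\by})\}}\right\}\lexe e^{-n\Omega(Q_{mi}^{m'j})} .
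\end{equation}
Thus the outputs for which the denominator of (\ref{gld}) is $\gexe e^{n\theta}$ contribute $\lexe e^{-n\Omega(Q_{mi}^{m'j})}$ to the probability of drawing $(m',j)$ when $(m,i)$ is sent.

\subsection{Analysis for the strong user}

Let $(m,i)$ in $\calC$ be sent, and evaluate $g,\phi,\psi,\theta$ at $\hat P_{\bu_m\bx_{mi}\by}$. By Lemma 2(ii) and (\ref{chan}), the outputs with $\theta=\phi$ or $\theta=\psi$ have total probability $\lexe e^{-n\min\{E_1,E_2\}}$. For every other output $\theta=g$, so the transmitted word alone contributes $e^{n\theta}$ to the denominator. By (\ref{pair}),
\[
P_{{\rm e}|mi}(\calC)\lexe e^{-n\min\{E_1,E_2\}}+\sum_{(m',j)\ne(m,i)}e^{-n\Omega(Q_{mi}^{m'j})}\lexe e^{-n\min\{E_1,E_2\}},
\]
where the last step uses (\ref{s1}), (\ref{s2}) and Lemma 2(i). This proves (a).

\subsection{Analysis for the weak user}

Let $S_m(\bz)=\sum_i\exp\{ng(\hat P_{\bu_m\bx_{mi}\bz})\}$ be the score of cloud $m$ in $\calC^+$. We claim that
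\begin{equation}\label{score}
S_m(\bz)\gexe e^{n\phi(\hat P_{\bu_m\bz})}\qquad\text{for all $m$ and $\bz$}.
\end{equation}
Fix $\lambda\in(0,1)$, and let $Q$ attain $\phi(\hat P_{\bu_m\bz})$. Redraw $X$ from $P_{X|U}$ with probability $\lambda$. Then round, for each $u$ separately, to a type $\tilde Q$ with the same $UX$ and $UZ$ marginals. The entries of $\tilde Q$ are within $\lambda+1/n$ of those of $Q$, and $I_{\tilde Q}(X;Z|U)\le(1-\lambda)R_y+o(1)$. So $\mu(\tilde Q)$ grows exponentially, and (\ref{cover}) gives
\[
S_m(\bz)\gexe\exp\{n[g(\tilde Q)-I_{\tilde Q}(X;Z|U)+R_y]\}.
\]
Since $\lambda$ is arbitrary, uniform continuity yields (\ref{score}).

Now let any word of cloud $m$ in $\calC^+$ be sent. By Lemma 2(ii) and (\ref{chan}), the outputs with $\theta=\psi$ have probability $\lexe e^{-nE_3}$. For every other output $\theta=\max\{g,\phi\}$. Then $S_m(\bz)\gexe e^{n\theta}$, by (\ref{score}) and because $S_m(\bz)$ includes the transmitted word. By (\ref{pair}), (\ref{s3}) and Lemma 2(i),
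\begin{equation}\label{weak}
P_{{\rm e}|m}(\calC^+)\lexe e^{-nE_3}+\frac1{M_y}\sum_i\sum_{m'\ne m}\sum_je^{-n\Omega(Q_{mi}^{m'j})}\lexe e^{-nE_3}.
\end{equation}

\subsection{Wrapping up}

An average of nonnegative numbers over half of a cloud is at most twice their average over the whole cloud. So (\ref{weak}) proves (b).

For the likelihood metric, $S_m(\bz)=\sum_iW_2(\bz|\bx_{mi})$. With $T_m=\sum_{m'\ne m}S_{m'}$, we then have
\[
P_{{\rm e}|m}(\calC^+)=\frac1{2M_y}\sum_{\bz}\frac{S_m(\bz)T_m(\bz)}{S_m(\bz)+T_m(\bz)} .
\]
The summand increases with both $S_m$ and $T_m$. Passing to $\calC$ lowers both and replaces $2M_y$ by $M_y$, so $P_{{\rm e}|m}(\calC)\le2P_{{\rm e}|m}(\calC^+)$.

For $g(Q)=I_Q(UX;Z)$, the chain rule gives $\phi=I_Q(U;Z)+R_y$, and every satellite contributes at least $e^{n\hat I(\bu_m;\bz)}$ to the score of its cloud. So (\ref{score}) holds in $\calC$ as well, and the derivation of (\ref{weak}) applies to $\calC$ directly. This proves (c). \hfill$\square$

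\section{Proof of Theorem 3}

In the example, the strong user needs every satellite to be nearly independent of the other centers. The weak user needs a satellite that is correlated with the noise, and the noise may equal another center.

Let $U,V$ be independent fair bits and let $X=(U,V)$. This defines $P_{UX}$. Both outputs are pairs of bits, denoted by $(A,B)$. The strong user receives $(U,V)$. The weak user receives $A=U$ and an independent fair bit $B$. Take $R_y=0.3$ and $R_z=0.1$. Put $\sigma(a)=\min\{1,[10a-1]_+\}$ and $h(Q)=\log2-H_Q(B|UV)$, and define
\begin{align*}
g_1(Q)&=I_Q(UV;AB)+100\,H_Q(U|A)\,[I_Q(U;AB)-0.1]_+,\\
g_2(Q)&=100\,\sigma(I_Q(U;A))\,[h(Q)-0.2]_+ .
\end{align*}
Both metrics are continuous and nonnegative. To obtain a single functional, append to the outputs a flag $F$, equal to $1$ for the strong user and to $2$ for the weak user, and use $Q(F=1)g_1+Q(F=2)g_2$. This changes neither the decoders nor the exponents.

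\subsection{The exponents}

For the strong user, $D<\infty$ forces $(A,B)=(U,V)$, so $\theta\ge g_1(Q_{UXY})=2\log2$. The second term of $g_1(Q_{U'X'Y})$ vanishes on both $\calP_1(0)$ and $\calP_2(0)$. Hence this metric is at most $\log2+0.3$ on the former set and at most $0.4$ on the latter. As $J_1\ge-0.3$ and $J_2\ge-0.4$, we get
\[
E_1\ge\log2-0.6>0,\qquad E_2\ge2\log2-0.8>0 .
\]

For the weak user, $D<\infty$ forces $A=U$. Given any $Q_{UB}$, choose $V$ uniform given $U$, with $V=1$ whenever $B$ takes its less likely value given $U$ (ties are broken arbitrarily). On $\{V=0\}$ the bit $B$ is determined by $U$, so $h\ge\frac12\log2>0.3$. If $I_Q(V;B|U)>0.3$, mix $V$ with an independent fair bit until $I_Q(V;B|U)=0.3$. We then still have $h\ge I_Q(V;B|U)=0.3$. In either case the distribution is feasible for $\phi$ and has $g_2\ge10$, so $\theta\ge10$. On $\calP_3(0)$ we have $I_Q(U';A)\le0.1$, and so $g_2(Q_{U'X'Z})=0$. Therefore $E_3\ge10-0.4=9.6$.

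\subsection{The error probabilities}

Consider any HCC code with at least two clouds and with $P_{{\rm e}|mi}<1/2$ for all $(m,i)$.

Suppose first that $\hat I(\bu_m;\bu_{m'})>0.2$ for all $m\ne m'$. Then $\sigma=1$ for every candidate word, whichever message is sent. The weak user's decision depends only on the noise, so $P_{{\rm e}|m}\ge1/2$ for some $m$.

Otherwise, fix $m\ne m'$ with $\hat I(\bu_m;\bu_{m'})\le0.2$. Then $\hat I(\bx_{mi};\bu_{m'})<0.2$ for every $i$. Indeed, if this failed for some $i$, then on the output $\by=\bx_{mi}$ every word of cloud $m'$ would have $g_1\ge10(\log2-0.2)>2\log2$, and so $P_{{\rm e}|mi}\ge1/2$.

Now send any word of cloud $m$. With probability $2^{-n}$, the weak user receives $\bz=(\bu_m,\bu_{m'})$. Every word of cloud $m$ then has $h=\hat I(\bx_{mi};\bu_{m'})<0.2$, and hence $g_2=0$. Cloud $m'$ has at least the same score, since $g_2\ge0$. Thus $P_{{\rm e}|m}\ge2^{-n-1}$. \hfill$\square$

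\end{document}
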